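\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newtheorem{theirtheorem}{Theorem}
\renewcommand{\thetheirtheorem}{\Alph{theirtheorem}}
\newtheorem{theirproposition}[theirtheorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}

\title[A Short Proof of the Kneser--Pollard Theorem]{A Short Proof of the Kneser--Pollard Theorem for $t$-Representable Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose $A$ and $B$ are finite subsets of an abelian group with $|A|,\,|B|\geq t\geq 1$, and write $A+_iB$ for the set of sums having $i$ or more representations. Grynkiewicz proved that if $\sum_{i=1}^t|A+_iB|\leq t|A|+t|B|-2t^2$, then one can discard at most $t-1$ elements from $A$ and $B$ so that the sumset of what remains is exactly $A+_tB$, and a Kneser-type bound holds. We give a short proof whose only outside ingredient is Kneser's Theorem. It reaches all of the same conclusions under the weaker hypothesis
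$$\sum_{i=1}^t|A+_iB|<t|A|+t|B|-\frac98t^2,$$
which is best possible for every $t$.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is an abelian group. For finite sets $A,\,B\subseteq G$ and $g\in G$, write $r_{A,B}(g)$ for the number of pairs $(a,b)\in A\times B$ with $a+b=g$. The \emph{$i$-representable sums} form the set
$$A+_iB=\{g\in G\mid r_{A,B}(g)\geq i\},$$
so that $A+_1B$ is the sumset $A+B$. The \emph{stabilizer} of a set $X\subseteq G$ is the subgroup $\{g\in G\mid g+X=X\}$.

Two classical theorems extend the Cauchy--Davenport inequality. Kneser's \cite{Kn53}\cite{Kn55} allows the group to be arbitrary; see \cite{DeVos} for a short proof.

\begin{theirtheorem}[Kneser's Theorem]
If $A,\,B\subseteq G$ are finite and nonempty, and $H$ is the stabilizer of $A+B$, then
$$|A+B|\geq |A|+|B|-|H|+\rho,$$
where $\rho=|A+H|-|A|+|B+H|-|B|$.
\end{theirtheorem}

Pollard's \cite{Pollard} keeps the group of prime order but counts sums with multiplicity.

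\begin{theirtheorem}[Pollard's Theorem]
If $|G|=p$ is prime and $A,\,B\subseteq G$ satisfy $|A|,\,|B|\geq t\geq 1$, then
$$\sum_{i=1}^t|A+_iB|\geq t\cdot\min\{p,\,|A|+|B|-t\}.$$
\end{theirtheorem}

Green and Ruzsa \cite{GR} carried Pollard's bound over to finite abelian groups, with an error term depending on the largest proper subgroup. Hamidoune and Serra \cite{HS} replaced this subgroup by the largest coset inside $A+B$. Their proofs are short, but they do not describe the sets $A$ and $B$.

Such a description was found by Grynkiewicz \cite[Theorem 1.1]{Gr}, who proved Theorem \ref{thm-main} below with $2t^2-1$ in place of $\frac98t^2$. His proof is a triple induction that relies on an additive energy estimate and a long case analysis. The constant was lowered to $2t^2-3t+2$ in his book \cite[Chapter 12]{GrBook}, and then to $\lfloor\frac43t^2-\frac23t\rfloor$, for $t\geq 2$, by Grynkiewicz and Wang \cite{GW}. The latter proof extends the original one to a quadruple induction.

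Our purpose is to give a much shorter proof, which also produces the optimal constant.

\begin{theorem}\label{thm-main}
Let $t\geq 1$ be an integer, and let $A$ and $B$ be finite subsets of an abelian group $G$ with $|A|,\,|B|\geq t$. Suppose that
\begin{equation}\label{hyp}
\sum_{i=1}^t|A+_iB|<t|A|+t|B|-\frac98t^2,
\end{equation}
and let $H$ be the stabilizer of $A+_tB$. Then there are subsets $A'\subseteq A$ and $B'\subseteq B$ for which
\begin{gather}
l:=|A\setminus A'|+|B\setminus B'|\leq t-1,\label{con-l}\\
A'+_tB'=A'+B'=A+_tB,\label{con-sum}\\
\sum_{i=1}^t|A+_iB|\geq t|A|+t|B|-(t-l)(|H|-\rho)-tl\geq t|A|+t|B|-t|H|,\label{con-bound}
\end{gather}
where $\rho=|A'+H|-|A'|+|B'+H|-|B'|$. Moreover, $|H|-\rho\geq t+1$, so $H$ is nontrivial.
\end{theorem}

If the bound $\sum_{i=1}^t|A+_iB|\geq t|A|+t|B|-2t^2+1$ fails, then (\ref{hyp}) holds. Thus Theorem \ref{thm-main} contains \cite[Theorem 1.1]{Gr} in full. As the left side of (\ref{hyp}) is an integer, we may replace $\frac98t^2$ by $\lfloor\frac98t^2\rfloor$. This agrees with the constant of \cite{GW} for $2\leq t\leq 4$ and is smaller for $t\geq 5$. A special case of \cite[Example 1]{Gr} shows that no further improvement is possible.

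\medskip

\emph{Example:} Let $t\geq 2$, let $x=\lfloor (t+2)/4\rfloor$, and let $q=t-x$, so that $q<t\leq 2q$. In $G=(\Z/q\Z)\times\Z$, take $A=B=(\Z/q\Z)\times\{0,1\}$. There are $q$ sums with $2q$ representations and $2q$ sums with $q$ representations. Hence
$$\sum_{i=1}^t|A+_iB|=tq+2q^2=t|A|+t|B|-t^2-x(t-2x).$$
The integer $x(t-2x)=\frac18t^2-2(x-\frac t4)^2$ equals $\lfloor \frac18t^2\rfloor$, so the sum is $t|A|+t|B|-\lfloor\frac98t^2\rfloor$. However, (\ref{con-sum}) is impossible: it would force $|A'+B'|\geq|A'|\geq t$, whereas $|A+_tB|=q<t$. For $t=1$, the sets $A=B=\{0\}\subseteq\Z$ attain the same bound with $H$ trivial.

\medskip

For $t=2$, hypothesis (\ref{hyp}) reads $|A+_1B|+|A+_2B|<2|A|+2|B|-4$. We therefore also recover \cite[Theorem 1.2]{Gr}, with no separate argument. Since $|H|\geq 3$ in this case, we obtain the abelian case of a conjecture of Dicks and Ivanov, first settled in \cite{Gr} and reproved in \cite{HS}.

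\begin{corollary}
If $A,\,B\subseteq G$ are finite, $|A|,\,|B|\geq 2$ and $|A+_1B|+|A+_2B|<2|A|+2|B|-4$, then $A+_2B$ contains a coset of a subgroup of order at least $3$.
\end{corollary}

We close the introduction with a word on the method and its sources. We replace $A+_tB$ by an arbitrary finite set $P$ and prove a removal lemma in which $t$ does not appear (Lemma \ref{lem-removal}): if few pairs have their sum outside $P$, then a few deletions eliminate all such pairs. Treating $A$, $B$ and $G\setminus P$ alike is the viewpoint of \emph{trios} \cite{BDM}\cite{GL}, and the graph of pairs with an unpopular sum is used in \cite{GW}. Lemma \ref{lem-cover} is a three-set form of the count in Step 1 of \cite{Gr}, and our STEP 1 corresponds to Step 2 there. The passage to $A\cup B$ and $A\cap B$ is the Dyson transform. The device of deleting $A\cap B$ from both sets when it is small is Pollard's \cite{Pollard}, and is used also in \cite{GR}\cite{HS}.

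What is new is that Pollard's device still works when $A\cap B$ is large. If $P$ is kept fixed during the transform, then the induction hypothesis supplies a small set $L\subseteq A\cap B$ that can be deleted from both sets in place of $A\cap B$. This single reduction does the work of both the energy estimate and the case analysis of the earlier proofs.

\section{The Proof of Theorem \ref{thm-main}}

Like the proofs in \cite{Gr}\cite{GW}, ours takes Kneser's Theorem (the case $t=1$) as known. Until its last paragraph, it uses only the following result of Kemperman \cite{Kem} and Scherk \cite{Scherk}, whose standard deduction from Kneser's Theorem we include.

\begin{theirproposition}\label{prop-KS}
If $A,\,B\subseteq G$ are finite and $c\in A+B$, then $r_{A,B}(c)\geq |A|+|B|-|A+B|$.
\end{theirproposition}

\begin{proof}
Write $c=a+b$ with $a\in A$ and $b\in B$, and let $H$ and $\rho$ be as in Kneser's Theorem. The sets $A\cap(a+H)$ and $c-(B\cap(b+H))$ lie in $a+H$, and their sizes add up to at least $2|H|-\rho$. So they share at least $|H|-\rho\geq|A|+|B|-|A+B|$ elements, each of which gives a representation of $c$.
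\end{proof}

Given finite sets $A,\,B,\,P\subseteq G$, let $\Gamma(A,B,P)$ be the hypergraph whose vertex set is the disjoint union of the three \emph{classes} $A$, $B$ and $G\setminus P$, and whose edges are the triples $(a,b,a+b)$ with $a\in A$, $b\in B$ and $a+b\notin P$. We put
$$m=m(A,B,P)=|A|+|B|-|P|,\qquad e=e(A,B,P)=\sum_{c\notin P}r_{A,B}(c),$$
so $e$ is the number of edges. Each $b\in B$ has degree $|(A+b)\setminus P|\geq |A|-|P|=m-|B|$, and similarly for $a\in A$. Hence
\begin{equation}\label{trivial}
e\geq |B|(m-|B|)\quad\mbox{ and }\quad e\geq |A|(m-|A|).
\end{equation}

Deleting a vertex means removing it from $A$, removing it from $B$, or adding it to $P$, according to its class. In each case $m$ drops by one. A \emph{cover} is a finite set of vertices meeting every edge. Equivalently, its deletion leaves a triple $(A',B',P')$ with $A'+B'\subseteq P'$. A cover is \emph{minimal} if no proper subset of it is a cover.

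\begin{lemma}\label{lem-cover}
If $C$ is a minimal cover of $\Gamma(A,B,P)$ and $l=|C|$, then every vertex of $C$ has degree at least $m-l$, and $e\geq l(m-l)$.
\end{lemma}

\begin{proof}
Let $(A',B',P')$ be the triple left by deleting $C$, so that $A'+B'\subseteq P'$ and $|A'|+|B'|-|P'|=m-l$. By minimality, each $v\in C$ lies in an edge containing no other vertex of $C$. It suffices to show that it lies in at least $m-l$ such edges.

If $v$ is in the class $G\setminus P$, then $v\in A'+B'$, and Proposition \ref{prop-KS} gives $r_{A',B'}(v)\geq |A'|+|B'|-|P'|=m-l$, as required.

If $v$ is in the class $A$, then $v+b\notin P'$ for some $b\in B'$. The element $v+b$ has just one representation in $(A'\cup\{v\})+B'$, so by Proposition \ref{prop-KS} this sumset has at least $|A'|+|B'|$ elements. It is contained in $P'\cup(v+B')$, whence $|(v+B')\setminus P'|\geq m-l$, as required. The class $B$ is symmetric.
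\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem-removal}
Let $A,\,B,\,P\subseteq G$ be finite. If $|A|,\,|B|\geq \frac m2>0$ and $e<\frac29m^2$, then $\Gamma(A,B,P)$ has a cover with fewer than $\frac m3$ vertices.
\end{lemma}

\begin{proof}
Since $x(m-x)\geq\frac29m^2$ on the interval $[\frac m3,\frac{2m}3]$, we have
\begin{equation}\label{gap}
x\leq \tfrac{2m}3\ \mbox{ and }\ x(m-x)\leq e\quad\Longrightarrow\quad x<\tfrac m3.
\end{equation}
By Lemma \ref{lem-cover} and (\ref{gap}), it is enough to find a cover with at most $\frac{2m}3$ vertices, since any minimal cover inside it will then be small enough. We use induction on the pair $(m,|B|)$, ordered lexicographically. If $e=0$, the empty set is a cover. So assume $e\geq 1$, which forces $m\geq 3$.

\medskip

\textbf{STEP 1:} \emph{We may assume that all degrees are less than $\frac m2$.} By (\ref{trivial}) and $e<\frac14m^2$, neither $|A|$ nor $|B|$ equals $\frac m2$, so both are at least $\frac{m+1}2$. If a vertex $v$ has degree at least $\frac m2$, delete it. This lowers $m$ to $m-1$, leaves both summands of size at least $\frac{m-1}2$, and leaves fewer than $\frac29m^2-\frac m2<\frac29(m-1)^2$ edges. Adding $v$ to the cover given by induction, we get a cover of size less than $\frac{m-1}3+1\leq\frac{2m}3$, and we are done.

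\medskip

\textbf{STEP 2:} \emph{The Dyson transform.} Fix an edge $(a,b,a+b)$. By STEP 1, we have $r_{A,B}(a+b)<\frac m2\leq|B|$, so $a+b-b'\notin A$ for some $b'\in B$. Translate $B$, $P$ and $b$ by $a-b'$, which replaces the hypergraph by an isomorphic one. After this translation, $a\in B$ and $b\notin A$. Put
$$U=A\cup B\quad\mbox{ and }\quad I=A\cap B.$$
Then $m(U,I,P)=m$ and $1\leq |I|<|B|$, and $(b,a,a+b)$ is an edge of $\Gamma(U,I,P)$.

For any $L\subseteq I$, the sets $A\times L$, $L\times(B\setminus A)$ and $(A\setminus L)\times(B\setminus L)$ are disjoint subsets of $A\times B$. The first two together have the same sums, with multiplicity, as $U\times L$. Therefore
\begin{equation}\label{split}
r_{A,B}(c)\geq r_{U,L}(c)+r_{A\setminus L,B\setminus L}(c)\quad\mbox{ for all }c\in G.
\end{equation}
In particular, $r_{U,I}\leq r_{A,B}$ and $e(U,I,P)\leq e$.

\medskip

\textbf{STEP 3:} \emph{There is a set $L\subseteq I$, of size $k$ say, with}
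\begin{equation}\label{layer}
1\leq k<\tfrac m2\quad\mbox{ and }\quad e(U,L,P)\geq k(m-k).
\end{equation}
If $|I|<\frac m2$, then $L=I$ works, by (\ref{trivial}) applied to $(U,I,P)$.

Otherwise the induction hypothesis applies to $(U,I,P)$. It gives a minimal cover $L$ of $\Gamma(U,I,P)$ of size $k<\frac m3$, and $k\geq 1$ because there is an edge. By Lemma \ref{lem-cover}, each vertex of $L$ has degree at least $m-k>\frac m2$ in $\Gamma(U,I,P)$. On the other hand, the vertices of this hypergraph in the classes $U$ and $G\setminus P$ have degree less than $\frac m2$, by STEP 1. Indeed, $u+I\subseteq u+B$ for $u\in A$, and $u+I\subseteq A+u$ for $u\in B$, while $r_{U,I}(c)\leq r_{A,B}(c)$ for $c\notin P$. So $L$ lies in the class $I$, and summing the degrees of its vertices gives (\ref{layer}).

\medskip

\textbf{STEP 4:} \emph{Delete $L$ from both $A$ and $B$.} The triple $(A\setminus L,B\setminus L,P)$ has parameter $m'=m-2k>0$, and both of its summands have size at least $\frac{m'}2$. By (\ref{split}) and (\ref{layer}), its number of edges $e'$ satisfies
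$$e'\leq e-k(m-k)<\tfrac29m^2-\tfrac89k(m-k)=\tfrac29(m')^2.$$
By induction, its hypergraph has a minimal cover of size $j<\frac{m'}3$, and $j(m'-j)\leq e'$ by Lemma \ref{lem-cover}. Thus $k+j<\frac m2$ and
$$(k+j)(m-k-j)=k(m-k)+j(m'-j)\leq k(m-k)+e'\leq e.$$
Now (\ref{gap}) gives $k+j<\frac m3$. Together with the two copies of $L$, this cover forms a cover of $\Gamma(A,B,P)$ of size $2k+j<\frac{2m}3$, as desired.
\end{proof}

The theorem now follows by taking $P$ to be the set of $t$-representable sums.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $P=A+_tB$, and let $m$ and $e$ be the parameters of $(A,B,P)$. Then
\begin{equation}\label{count}
\sum_{i=1}^t|A+_iB|=\sum_{c\in G}\min\{t,\,r_{A,B}(c)\}=t|P|+e,
\end{equation}
so (\ref{hyp}) says that
$$e<tm-\tfrac98t^2=\tfrac29m^2-\tfrac29\left(m-\tfrac94t\right)^2.$$
Consequently $m>0$, $e<\frac29m^2$ and $e<t(m-t)$. Since $x(m-x)-t(m-t)=(x-t)(m-x-t)$, the last of these inequalities shows that
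\begin{equation}\label{between}
x(m-x)\leq e\quad\Longrightarrow\quad t\mbox{ lies strictly between }x\mbox{ and }m-x.
\end{equation}
By (\ref{trivial}), this applies to $x=|B|\geq t$, giving $m-|B|<t<|B|$. Hence $|B|>\frac m2$, and likewise $|A|>\frac m2$.

Lemma \ref{lem-removal} now provides a minimal cover $C$ of size $l<\frac m3$. Put $h=m-l$. Lemma \ref{lem-cover} gives $e\geq lh$, and so
$$l<t<h$$
by (\ref{between}). The vertices of $C$ have degree at least $h>t$, while those in the class $G\setminus P$ have degree less than $t$, by the choice of $P$. Thus $C$ lies in the classes $A$ and $B$. Deleting it leaves nonempty sets $A'\subseteq A$ and $B'\subseteq B$ that satisfy (\ref{con-l}) and $A'+B'\subseteq P$.

Every element of $P$ has at least $t>l$ representations, and each deletion destroys at most one of them. Hence $A'+B'=P$, and so $|A'|+|B'|-|A'+B'|=h$. By Proposition \ref{prop-KS}, every element of $A'+B'$ has at least $h>t$ representations as a sum from $A'$ and $B'$. This proves (\ref{con-sum}).

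Finally, $H$ is the stabilizer of $A'+B'$, so Kneser's Theorem gives $|H|-\rho\geq h\geq t+1$. From (\ref{count}), $|P|=|A|+|B|-l-h$ and $e\geq lh$, we obtain
$$\sum_{i=1}^t|A+_iB|\geq t|A|+t|B|-(t-l)h-tl\geq t|A|+t|B|-(t-l)(|H|-\rho)-tl.$$
Since $t\leq|H|$, we also have $(t-l)(|H|-\rho)+tl\leq (t-l)|H|+l|H|=t|H|$. This proves (\ref{con-bound}).
\end{proof}

\end{document}
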